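\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\bbK}{{\mathbb{K}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\sgn}{\operatorname{sgn}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{Generic Absence of Eigenvalues for All Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

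\begin{document}
\maketitle

\begin{abstract}
We consider discrete Schr\"odinger operators whose potentials are obtained by sampling a continuous function along a minimal translation of a compact abelian group. For a generic function, Gordon's lemma is known to exclude eigenvalues at almost every phase. We prove that a generic function gives no eigenvalues at \emph{any} phase, without any arithmetic condition on the frequency. Hence, if the group is infinite, the spectrum is generically purely singular continuous on the entire hull. We also answer a question of Boshernitzan and Damanik: on a torus, the Gordon condition holds generically at all phases only for a null set of Liouville frequencies.

\medskip\noindent
\emph{Key words:} spectral theory; almost periodic Schr\"odinger operators; singular continuous spectrum; resonances

\noindent
\emph{Mathematics Subject Classification:} 47B36; 47A10; 81Q10; 37B05
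\end{abstract}

\section{Introduction}

Let us first collect what is known about the spectral type of almost periodic operators. Let $\Omega$ be a compact metrizable abelian group and let $\alpha\in\Omega$ generate a dense subgroup. The main example is the torus $\bbT^d=\bbR^d/\bbZ^d$ with $1,\alpha_1,\dots,\alpha_d$ rationally independent. A bounded real sequence $V$ defines the operator
\begin{gather*}
(H_Vu)(n)=u(n+1)+u(n-1)+V(n)u(n)
\end{gather*}
on $\ell^2(\bbZ)$. For a sampling function $f\in C(\Omega)=C(\Omega,\bbR)$ and a phase $\omega\in\Omega$ we put
\begin{gather*}
V_{f,\omega}(n)=f(\omega+n\alpha),\qquad H_{f,\omega}=H_{V_{f,\omega}}.
\end{gather*}
The spectrum $\Sigma_f$ of $H_{f,\omega}$ does not depend on $\omega$. By a theorem of Last and Simon~\cite{LS}, neither does the absolutely continuous spectrum. Eigenvalues behave differently: Jitomirskaya and Simon~\cite{JS} showed that their presence may depend on the phase. Thus a statement for almost all phases does not determine the spectral type on the hull.

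Eigenvalues have been excluded at all phases in situations with additional structure. Apart from cases of purely absolutely continuous spectrum, these include Liouville frequencies~\cite{AS,G76}, generic limit periodic potentials~\cite{DG}, Sturmian potentials~\cite{DKL} and the critical almost Mathieu operator~\cite{J}.

Now fix $\alpha$, let $\Omega$ be infinite, and let $f$ be generic in the sense of Baire. Avila and Damanik~\cite{AD} proved that $H_{f,\omega}$ has no absolutely continuous spectrum for almost every $\omega$. Avila, Bochi and Damanik proved that $\Sigma_f$ is a Cantor set. We will need their result in its general form.

\begin{Theorem}[\cite{ABD}]\label{thm:ABD}
Let $S$ be a minimal and uniquely ergodic homeomorphism of a compact metric space $X$ which has a translation of an infinite compact abelian group as a factor. Then for generic $g\in C(X)$ the common spectrum of the operators with potentials $n\mapsto g(S^nx)$, $x\in X$, is nowhere dense.
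\end{Theorem}

The closest earlier result on eigenvalues is due to Boshernitzan and Damanik~\cite{BD}. One calls $V$ a Gordon potential if there are $q_k\to\infty$ with
\begin{gather}\label{eq:Gordon}
\max_{1\le n\le q_k}|V(n)-V(n\pm q_k)|\le k^{-q_k}.
\end{gather}
In this case $H_V$ has no eigenvalues~\cite{G76}. They showed that for generic $f$ the potential $V_{f,\omega}$ is Gordon for almost every $\omega$ and for generic $\omega$. Another proof of the absence of eigenvalues at generic phases is given in~\cite{G13}. Boshernitzan and Damanik asked whether, for generic $f$, the Gordon condition holds at \emph{every} phase, and they expected a negative answer. The following proposition confirms this. Here $\|\cdot\|$ is the distance to $0$ in $\bbT^d$.

\begin{Proposition}\label{prop:Gordon}
Let $\Omega=\bbT^d$ and $\beta(\alpha)=\limsup_{q\to\infty}q^{-1}\log(1/\|q\alpha\|)$. The set of $f\in C(\Omega)$ for which every $V_{f,\omega}$ is a Gordon potential is residual if $\beta(\alpha)=\infty$, and nowhere dense if $\beta(\alpha)<\infty$.
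\end{Proposition}

\begin{proof}
For fixed $k$, consider the functions such that every $\omega$ admits some $q_k\ge k$ with strict inequality in~\eqref{eq:Gordon}. They form an open set, by compactness of $\Omega$. If $\beta(\alpha)=\infty$, this set contains all Lipschitz functions, which proves the first claim.

The functions whose maximum is attained only inside some open ball $B$ of radius $1/8$ form an open dense set. Take such an $f$, let $x_0$ be the center of $B$, and put $2\gamma=\max f-\max_{\Omega\setminus B}f$. Let $x_*$ maximize $f(x)+\gamma\|x-x_0\|^2$ on $\overline B$. Then $f(x_*)>\max f-\gamma$. If $|f(x_*\pm h)-f(x_*)|\le\eta<\gamma$ for both signs, then $x_*\pm h\in B$, and the parallelogram law and the choice of $x_*$ give $\gamma\|h\|^2\le\eta$. Hence~\eqref{eq:Gordon} at the phase $x_*-\alpha$ implies $\gamma\|q_k\alpha\|^2\le k^{-q_k}$ for large $k$, that is, $\beta(\alpha)=\infty$.
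\end{proof}

So for almost every frequency the Gordon condition cannot cover the whole hull. Our main result is that its spectral consequence holds there nevertheless.

\begin{Theorem}\label{thm:main}
For every $\Omega$ and $\alpha$ as above, the set
\begin{gather*}
\{f\in C(\Omega)\colon H_{f,\omega}\text{ has no eigenvalues for any }\omega\in\Omega\}
\end{gather*}
is a dense $G_\delta$ subset of $C(\Omega)$.
\end{Theorem}

Together with the results of~\cite{AD,LS} quoted above, this determines the generic spectral type.

\begin{Corollary}
If $\Omega$ is infinite, then for generic $f\in C(\Omega)$ the operator $H_{f,\omega}$ has purely singular continuous spectrum for every $\omega\in\Omega$.
\end{Corollary}

For comparison, a generic potential in $\ell^\infty(\bbZ)$ has pure point spectrum~\cite{AD26}. Unlike the Gordon condition, our argument does not treat all couplings $\lambda f$ simultaneously.

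Let $\{e_n\}$ be the standard basis of $\ell^2(\bbZ)$ and $\mu_{V,n}$ the spectral measure of $H_V$ and $e_n$. We measure the point spectrum of the hull by the size of its largest atom,
\begin{gather*}
A(f)=\sup\big\{\mu_{V_{f,\omega},0}(\{E\})\colon\omega\in\Omega,\ E\in\bbR\big\}.
\end{gather*}
The set in Theorem~\ref{thm:main} is $\{f\colon A(f)=0\}$. Its density follows by iterating the next statement.

\begin{Theorem}\label{thm:step}
Let $0<a\le1$ and $A(f)\le a$. Then every neighborhood of $f$ in $C(\Omega)$ contains a function $g$ with $A(g)<a-a^2/100$.
\end{Theorem}

The mechanism is that of a double well: two localized states in exact resonance share their mass. In~\cite{JS} such resonances come from a reflection symmetry. We have no symmetry, and must create them by small perturbations, for all large atoms at once and continuously in the phase. We first ignore continuity. We arrange that every site has a twin, and bring the large atoms into resonance with their twins by a fixed point argument. The resulting sequence is then turned into a continuous function. This introduces isolated defects. We bring each defect into resonance with a distant, slowly varying bump, which itself carries no large atom.

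Section~\ref{sec:sequence} contains the construction of a single sequence with small atoms. In Section~\ref{sec:functions} we treat the defects, pass to sampling functions, and prove Theorems~\ref{thm:step} and~\ref{thm:main}.

\section{Potentials with small atoms}\label{sec:sequence}

\subsection{Definitions}

Fix $f$ and $a$ as in Theorem~\ref{thm:step}, and put
\begin{gather*}
\delta=a^2/100,\qquad b=a-\delta,\qquad M=\|f\|_\infty+1.
\end{gather*}
All potentials below are bounded by $M$. Sets of potentials carry the topology of pointwise convergence, so that $\mu_{V,n}$ is weakly continuous in $V$. The set
\begin{gather*}
\cA(\eps)=\{V\colon\|V-V_{f,\omega}\|_\infty\le\eps\text{ for some }\omega\in\Omega\}
\end{gather*}
is compact and shift invariant. Restrictions of operators to intervals have Dirichlet boundary conditions, and eigenvectors are real and normalized. Recall that all eigenvalues are simple.

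\begin{Definition}
A set $\cK$ of potentials is \emph{good on} $(\cN,I)$, where $\cN\subset\bbZ$ and $I\subset\bbR$, if for some $\sigma>0$
\begin{gather*}
\sup\{\mu_{V,n}([E-\sigma,E+\sigma])\colon V\in\cK,\ n\in\cN,\ E\in I\}<b.
\end{gather*}
It is \emph{good} if it is good on $(\bbZ,\bbR)$, or equivalently on $(\bbZ,[-M-2,M+2])$.
\end{Definition}

\begin{Lemma}\label{lem:local}\quad
\begin{itemize}
\item[$(i)$] If $\cK$ and $I$ are compact and $\mu_{V,n}(\{E\})<c$ on $\cK\times I$, then for some $\sigma>0$ the supremum of $\mu_{V,n}([E-\sigma,E+\sigma])$ on $\cK\times I$ is less than $c$.
\item[$(ii)$] For $\sigma,\eta>0$ there are $N$ and $\sigma'>0$ with the following property. If $|V'(n'+k)-V(n+k)|\le\sigma'$ for $|k|\le N$, then for all $E$
\begin{gather*}
\mu_{V',n'}([E-\sigma',E+\sigma'])\le\mu_{V,n}([E-\sigma,E+\sigma])+\eta.
\end{gather*}
\end{itemize}
\end{Lemma}

\begin{proof}
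The function $(V,E,\sigma)\mapsto\mu_{V,n}([E-\sigma,E+\sigma])$ is upper semicontinuous for $\sigma\ge0$, which gives $(i)$. For $(ii)$ choose a real polynomial $\Phi$ with $\Phi\ge1$ near $0$ and $\Phi^2\le\mathbf 1_{[-\sigma,\sigma]}+\eta/2$ on $[-2M-5,2M+5]$. The quantity $\|\Phi(H_V-E)e_n\|^2$ depends only on the values of $V$ within distance $\deg\Phi$ of $n$. It is Lipschitz in these values, uniformly for $|E|\le M+3$.
\end{proof}

We refer to the following consequence of $(ii)$ as \emph{stability}. Goodness at a site depends only on the potential within a fixed distance $N$ of that site, and it survives perturbations of a fixed size $\sigma'$ there.

\begin{Lemma}\label{lem:apriori}
There are $\eps_0,r\in(0,1]$ and $R\in\bbN$ with the following property. Let $V\in\cA(\eps_0)$ and let $H$ be the restriction of $H_V$ to a finite or infinite interval containing $[n-R,n+R]$. Then the spectral measure of $H$ and $e_n$ gives mass at most $a+\delta$ to every interval of length at most $r$, and every eigenvector $u$ of $H$ satisfies
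\begin{gather}\label{eq:tail}
u(n)^2\le(a+\delta)\sum_{|x-n|<R}u(x)^2.
\end{gather}
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lem:local}$(i)$ to $\cA(0)$ with $c=a+\delta/2$, and take the polynomial $\Phi$ from the last proof with $\eta=\delta/2$. If $R>\deg\Phi$ and $\eps_0$ is small, then $\|\Phi(H-E)e_n\|^2\le a+\delta$ for $|E|\le M+3$. This gives the first claim. If $Hu=Eu$, then $\Phi(0)u(n)=\langle u,\Phi(H-E)e_n\rangle$, which gives the second.
\end{proof}

From now on the hypothesis $A(f)\le a$ is used only through Lemma~\ref{lem:apriori}. Its conclusion persists, with a smaller $\eps_0$, if $f$ is slightly perturbed. We may therefore replace $f$ by a trigonometric polynomial. This factors through a quotient of $\Omega$ of the form $\bbT^d\times\Gamma$ with $\Gamma$ finite, and it suffices to work on that quotient. If $d=0$, the potentials are periodic and there are no eigenvalues. Otherwise we perturb $f$ once more, using Theorem~\ref{thm:ABD}. After enlarging $R$, we may thus assume that
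\begin{gather}\label{eq:standing}
\Omega=\bbT^d\times\Gamma,\qquad d\ge1,\qquad |\Gamma|\text{ divides }R,\qquad\Sigma_f\text{ is nowhere dense}.
\end{gather}

\begin{Proposition}\label{prop:sequence}
For every $\eps\in(0,\eps_0]$ the set $\cA(\eps)$ contains a good potential.
\end{Proposition}

We treat one residue class of sites and one energy interval at a time.

\begin{Lemma}\label{lem:round}
Let $v\in\cA(\eps)$, $\varrho>0$, $\eps+\varrho\le\eps_0$, $N\in\bbN$, $j\in\bbZ$, and let $I\subset[-M-2,M+2]$ be a closed interval of length at most $r/3$. Then there is $v'\in\cA(\eps+\varrho)$ such that
\begin{itemize}
\item[$(i)$] $v'$ is good on $(j+R\bbZ,I)$;
\item[$(ii)$] for every $n'$ there is $n\equiv n'\pmod R$ with $|v'(n'+k)-v(n+k)|\le\varrho$ for $|k|\le N$.
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Proposition~\ref{prop:sequence}]
Cover $\bbZ\times[-M-2,M+2]$ by finitely many sets $(j+R\bbZ)\times I$. Starting from $V_{f,0}$, apply Lemma~\ref{lem:round} to each of them in turn, with the sum of the numbers $\varrho$ at most $\eps$. By $(ii)$ and stability, goodness on the sets already treated is preserved if at each step $N$ is large and $\varrho$ is small.
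\end{proof}

The rest of this section proves Lemma~\ref{lem:round}. It involves a large integer $K$ and the scales
\begin{gather*}
L=\lfloor K/20\rfloor,\qquad s=K^{-20},\qquad\theta=K^{-150},\qquad\tau=K^{-200},\qquad\Delta=K^{-204}.
\end{gather*}
Constants do not depend on $K$, and $o(1)$ refers to $K\to\infty$, uniformly in all sites and parameters.

\subsection{Twins}

Choose $\omega$ with $\|v-V_{f,\omega}\|_\infty\le\eps$. The orbit closure of $(v,\omega)$ under $(y,\omega')\mapsto(y(\cdot+R),\omega'+R\alpha)$ contains a minimal set $Y$. Every $(y,\omega')\in Y$ satisfies $\|y-V_{f,\omega'}\|_\infty\le\eps$, and the projection $\pi$ to the second component maps $Y$ onto a coset of $\bbT^d$.

Let $O\subset Y$ be a nonempty open set on which the first components differ by at most $\varrho/4$ on $[-2N,2N]$. Finitely many iterates of $O$ cover $Y$, so $\overline{\pi(O)}$ has interior points. Fix $(y,\omega')\in O$ with $\omega'$ in this interior. For every nonempty open $U\subset\bbT^d$ close enough to $0$, the open set $O\cap\pi^{-1}(\omega'+U)$ is nonempty. By minimality, the orbit of $(y,\omega')$ visits it with bounded gaps.

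Hence, for small $\rho>0$ and all large $K$, we find $\ell_0,\dots,\ell_{2d}\in[K,2K]\cap R\bbZ$ with the following properties. Each $y(\cdot+\ell_i)$ is within $\varrho/4$ of $y$ on $[-2N,2N]$. Up to errors of at most $\rho/(6\sqrt d)$, the point $\ell_0\alpha$ is $0$, and $\ell_1\alpha,\dots,\ell_{2d}\alpha$ are the coordinate vectors multiplied by $\pm\rho$. Define the words
\begin{gather*}
w_i=y(0)y(1)\cdots y(\ell_i-1)\quad(0\le i\le2d),\qquad B_i=w_0w_iw_0\,w_0w_iw_0\quad(1\le i\le2d).
\end{gather*}
The block $B_i$ displaces the phase by $(4\ell_0+2\ell_i)\alpha$, which we regard as a small vector $\beta_i\in\bbR^d$. For any $x\in\bbR^d$ and either sign there is $i$ with $\langle x,\pm\beta_i\rangle\le-|x|\rho/\sqrt d$. Since $|\beta_i|\le3\rho$, this gives $|x\pm\beta_i|\le|x|$ once $|x|\ge5\sqrt d\rho$. So we can concatenate blocks to the right and to the left of the origin in such a way that each word $w_i$ starts at a site $n\in R\bbZ$ with $\|n\alpha\|\le C_d\rho$.

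Call the resulting sequence $v_*$. For small $\rho$, uniform continuity of $f$ gives $v_*\in\cA(\eps+\varrho/4)$. Within distance $2N$ of a junction of two words, $v_*$ is within $\varrho/4$ of $y$ on $[-2N,2N]$. Moreover, $y$ is a limit of translates of $v$ by multiples of $R$. Thus $v_*$ satisfies Lemma~\ref{lem:round}$(ii)$ with $\varrho/2$ in place of $\varrho$. It remains to achieve $(i)$ by a perturbation of size at most $\varrho/2$.

Give the $p$-th site of each copy of $w_i$ the \emph{label} $(i,p)$. There are $O(K)$ labels. Sites with the same label are congruent modulo $R$ and at least $K$ apart. A \emph{window} is an interval with at most $K$ sites. Its labels are distinct, and only $O(K^2)$ different strings of labels occur in windows.

Corresponding sites $n$, $n'$ in the two halves of a block are called \emph{twins}. We have $K\le|n-n'|\le6K$. Each half is preceded and followed by $w_0$, so the labels of $n+k$ and $n'+k$ agree for $|k|\le K$.

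\subsection{A random perturbation}

Let $\xi_\kappa$ be independent and uniformly distributed on $[0,\varrho/4]$, one for each label $\kappa$. Let $v^0$ be obtained from $v_*$ by adding $\xi_\kappa$ at every site with label $\kappa$. We write $H^0_W$ for the restriction of $H_{v^0}$ to $W$, and $G_W(x,z;E)$ for the entries of $(H^0_W-E)^{-1}$. For a vector $\varphi$ on a window, $\varphi[\kappa]$ is its value at the site with label $\kappa$, or $0$ if there is no such site.

\begin{Lemma}\label{lem:random}
For large $K$ one can choose the $\xi_\kappa$ so that the following holds for all windows $W$, $W'$.
\begin{itemize}
\item[$(i)$] If $H^0_W\varphi=\lambda\varphi$, $H^0_{W'}\varphi'=\lambda'\varphi'$ and $|\lambda-\lambda'|\le s$, then $|\varphi[\kappa]^2-\varphi'[\kappa]^2|\le K^{-2}$ for all $\kappa$.
\item[$(ii)$] If $z$ is an endpoint of $W$, $x\in W$, $|x-z|=L$, $|E|\le M+3$ and $\dist(E,\spec H^0_W)\ge s/4$, then $|G_W(x,z;E)|\le K^{-300}$.
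\end{itemize}
\end{Lemma}

\begin{proof}
We show that each property has probability $1-o(1)$.

$(i)$ Fix the two strings of labels, the indices of the two eigenvalues and $\kappa$. There are $O(K^7)$ choices. Fix also all variables except $\xi=\xi_\kappa$. Then $D(\xi)=\lambda-\lambda'$ is analytic, with derivative $\varphi[\kappa]^2-\varphi'[\kappa]^2$. A solution of $D(\xi)=c$ with $D'(\xi)\ne0$ gives a transversal intersection of the curves
\begin{gather*}
\det(H^0_W-E)=0,\qquad\det(H^0_{W'}-E+c)=0
\end{gather*}
in the $(E,\xi)$-plane. By B\'ezout's theorem there are at most $K^2$ such solutions. The change of variables $c=D(\xi)$ shows that $\{|D|\le s,\ |D'|>K^{-2}\}$ has measure at most $2sK^4$. So $(i)$ fails with probability $O(K^{11}s)$.

$(ii)$ We use the operator bound of Kunz and Souillard~\cite{KS}; see~\cite{DGo} for background potentials. We include the short argument. Let $T(E)$ be the transfer matrix across a window with $L$ sites. A matrix $T\in\mathrm{SL}(2,\bbR)$ acts unitarily on $L^2$ of the projective line by $\psi(u)\mapsto|Tu|^{-1}\psi(Tu/|Tu|)$. Its matrix element on the constant unit vector is at least $\|T\|^{-1}$.

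In the affine coordinate, the action of a single site is a translation by $E-v^0(n)$ followed by $(U\psi)(z)=|z|^{-1}\psi(-1/z)$. Its expectation is $U$ composed with $\mathcal R$ and a translation, where $\mathcal R$ is convolution with a fixed uniform density. Since $\mathcal R$ commutes with translations, independence gives
\begin{gather*}
\mathbb E\|T(E)\|^{-1}\le q^{\lfloor L/2\rfloor},\qquad q=\|\mathcal RU\mathcal R\|.
\end{gather*}
We claim that $q<1$. The Fourier multiplier of $\mathcal R$ stays away from modulus one outside any neighborhood of $0$. So if $q=1$, there are unit vectors $\psi_k$ such that the Fourier transforms of both $\psi_k$ and $U\psi_k$ concentrate at $0$. Both sequences then tend to $0$ in $L^2[-1,1]$. This contradicts $\|\psi\|^2=\|\psi\|^2_{L^2[-1,1]}+\|U\psi\|^2_{L^2[-1,1]}$.

Call $E'\in[-M-4,M+4]$ exceptional if $\|T(E')\|<q^{-L/4}$ for some window with $L$ sites, or if $E'$ is within $K^{-400}$ of one of the $O(K^3)$ eigenvalues of windows. By Fubini's theorem and Markov's inequality, with probability $1-o(1)$ the exceptional set has measure $O(K^{-397})$. Then every $E$ in $(ii)$ is within $K^{-390}$ of a non-exceptional $E'$.

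Let $W'$ consist of the $L$ sites from $x$, excluded, to $z$. By Cramer's rule,
\begin{gather*}
|G_W(x,z;E')|=|G_W(x,x;E')|\,/\,|\det(H^0_{W'}-E')|.
\end{gather*}
Up to sign, each entry of the transfer matrix across $W'$ is this determinant times a principal minor of $(H^0_{W'}-E')^{-1}$ of order at most two. Therefore $|G_W(x,z;E')|\le2K^{1200}q^{L/4}$. Replacing $E'$ by $E$ changes $G_W$ by $O(K^{-390}s^{-2})$.
\end{proof}

Fix such $\xi_\kappa$. For a sequence $t$ with $\|t\|_\infty\le\tau$, let $v^t=v^0+t$, and denote the restrictions of $H_{v^t}$ by $H^t_\Lambda$. Let $u$ be a vector on an interval $\Lambda$, extended by zero. Let $x\in\Lambda$, $W=[x-L,x+L]\cap\Lambda$ and $|E|\le M+3$. If $\dist(E,\spec H^0_W)\ge s/4$, then
\begin{gather}\label{eq:damping}
|u(x)|\le\theta\max_{|z-x|=L+1}|u(z)|+8s^{-1}\|(H^t_\Lambda-E)u\|.
\end{gather}
Indeed, $(H^t_W-E)^{-1}$ has norm at most $8/s$ and differs from $(H^0_W-E)^{-1}$ by $O(\tau s^{-2})=o(\theta)$. Solving the equation for $u$ on $W$ and using Lemma~\ref{lem:random}$(ii)$ gives~\eqref{eq:damping}. We will iterate this inequality as in multiscale analysis~\cite{FS}.

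\subsection{Simultaneous resonances}

Let $I_k$, $k=1,2$, be the closed $kr/6$-neighborhood of $I$, so that $|I_2|\le r$. For $n\equiv j\pmod R$ put $W_n=[n-3L,n+3L]$. We call $n$ \emph{active} if $H^0_{W_n}$ has an eigenvalue $\lambda_n\in I_2$ whose eigenvector satisfies $\varphi_n(n)^2\ge a-3\delta$. By Lemma~\ref{lem:apriori}, $\lambda_n$ is unique. By the same lemma and Lemma~\ref{lem:random}$(i)$, all other eigenvalues of $H^0_{W_n}$ are farther than $s$ from it. We call an active site \emph{heavy} if
\begin{gather*}
\lambda_n\in I_1\qquad\text{and}\qquad\varphi_n(n)^2\ge a-2\delta.
\end{gather*}
Twins have identical matrices $H^0_{W_n}$, so they are active or heavy together.

From now on $t$ is supported on the active sites. Let $\lambda_n(t)$, $\varphi^t_n$ be the eigenpair of $H^t_{W_n}$ that continues $\lambda_n$, $\varphi_n$. Then $\|\varphi^t_n-\varphi_n\|=O(\tau/s)$.

\begin{Lemma}\label{lem:prescribe}
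For any numbers $\nu_n$ with $|\nu_n-\lambda_n|\le a\tau/2$ there is a unique $t$ with $\|t\|_\infty\le\tau$ such that $\lambda_n(t)=\nu_n$ for all active $n$. The map $\nu\mapsto t$ is continuous in the product topologies.
\end{Lemma}

\begin{proof}
We have $\partial\lambda_n/\partial t_m=\varphi^t_n(m)^2$, and $\varphi^t_n(n)^2\ge a-4\delta$. Active sites are at least $R$ apart, so by~\eqref{eq:tail} the terms with $m\ne n$ add up to at most $5\delta/a=a/20$. Hence the map $t\mapsto(t_n-\lambda_n(t)+\nu_n)_n$ has Lipschitz constant at most $1-a/2$ in the supremum norm, and it preserves the cube $\|t\|_\infty\le\tau$. Its fixed point is a uniform limit of iterates, and each coordinate of an iterate is a continuous function of finitely many $\nu_m$.
\end{proof}

For each pair of active twins choose a number $E_n=E_{n'}$ such that $|E_n-\lambda_n|\le a\tau/4$ and
\begin{gather}\label{eq:detune}
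|E_n-E_m|\ge\Delta\qquad\text{for all active }m\notin\{n,n'\}\text{ with }|m-n|\le2K^3.
\end{gather}
This can be done one pair after another, since the earlier choices exclude a set of measure $O(K^3\Delta)=o(\tau)$. To each pair of heavy twins $n<n'$ we attach a parameter $\zeta_n\in[-1,1]$ and set
\begin{gather*}
\nu_n=E_n+\zeta_n\Delta/10,\qquad\nu_{n'}=E_n-\zeta_n\Delta/10.
\end{gather*}
At the other active sites we set $\nu_m=E_m$. Let $t=t(\zeta)$ be given by Lemma~\ref{lem:prescribe}.

For a heavy pair $n<n'$ with label $\kappa$, fix an interval $\Lambda\ni n$ whose endpoints are at distance between $K^3$ and $K^3+K$ from $n$, and farther than $6L$ from all sites with label $\kappa$.

\begin{Lemma}\label{lem:twolevels}
For every $\zeta$, the operator $H^t_\Lambda$ has exactly two eigenvalues within $\Delta/2$ of $E_n$, and both are within $\Delta/4$ of it. Each of $\nu_n$, $\nu_{n'}$ is within $2\theta^2$ of one of them. If $E$ is one of these eigenvalues and $u$ its eigenvector, then with $c_m=\langle u,\varphi^t_m\rangle$
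\begin{gather}\label{eq:twolevels}
\|u-c_n\varphi^t_n-c_{n'}\varphi^t_{n'}\|=o(1),\qquad|c_m|\,|\nu_m-E|\le2\theta^2\quad(m=n,n').
\end{gather}
Moreover, $|u|\le e^{-K^2}$ at the endpoints of $\Lambda$.
\end{Lemma}

\begin{proof}
Let $H^t_\Lambda u=Eu$ with $|E-E_n|\le\Delta/2$. By Lemma~\ref{lem:random}$(i)$, a window without the label $\kappa$ has no eigenvalue within $s$ of $\lambda_n$. So if $x$ is farther than $2L+1$ from all sites with label $\kappa$, we can apply~\eqref{eq:damping} twice and obtain
\begin{gather}\label{eq:twice}
|u(x)|\le\theta^2\max_{|z-x|\le2L+2}|u(z)|.
\end{gather}
The same argument applies to $\varphi^t_m$ at the endpoints of $W_m$, for $m=n,n'$. Thus
\begin{gather}\label{eq:quasi}
\|(H^t_\Lambda-\nu_m)\varphi^t_m\|\le2\theta^2\qquad(m=n,n').
\end{gather}

Let $m\in\Lambda\setminus\{n,n'\}$ have label $\kappa$. If $H^0_{W_m}$ has an eigenvalue within $s$ of $\lambda_n$, then Lemma~\ref{lem:random}$(i)$ shows that $m$ is active and that this eigenvalue is $\lambda_m$, because $n$ is heavy. Hence~\eqref{eq:detune} gives $\dist(E,\spec H^t_{W_m})\ge\Delta/3$ in every case. Solve the equation for $u$ on $W_m$ and use~\eqref{eq:twice} at $m\pm(3L+1)$. Since $6\theta^2/\Delta\le K^{-95}$, this and~\eqref{eq:twice} give
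\begin{gather*}
|u(x)|\le K^{-95}\max_{|z-x|\le K}|u(z)|\qquad\text{for all }x\in\Lambda\setminus(W_n\cup W_{n'}).
\end{gather*}
So $u$ has norm $o(1)$ outside $W_n\cup W_{n'}$. Iterating the inequality $\lfloor K^2/2\rfloor$ times gives the bound at the endpoints.

For $m=n,n'$, \eqref{eq:twice} gives $\|(H^t_{W_m}-E)(u|_{W_m})\|\le2\theta^2$. All eigenvalues of $H^t_{W_m}$ other than $\nu_m$ are at least $s/2$ away from $E$, so~\eqref{eq:twolevels} follows. In particular, by orthogonality there are at most two eigenvalues within $\Delta/2$ of $E_n$. The vectors $\varphi^t_n$, $\varphi^t_{n'}$ have disjoint supports, so by~\eqref{eq:quasi} there are at least two eigenvalues within $\Delta/4$ of $E_n$. The claim on $\nu_n$, $\nu_{n'}$ also follows from~\eqref{eq:quasi}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
For each heavy pair put $F_n(\zeta)=c_n^2-c_{n'}^2$, computed for the lower of the two eigenvalues. This is continuous in the product topology. If $\zeta_n=1$, the lower eigenvalue is within $2\theta^2$ of $\nu_{n'}$, so $c_n=o(1)$ by~\eqref{eq:twolevels}, and $F_n<0$. In the same way $F_n>0$ if $\zeta_n=-1$. By the Schauder--Tychonoff theorem the map
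\begin{gather*}
\zeta\mapsto\big(\max\{-1,\min\{1,\zeta_n+F_n(\zeta)\}\}\big)_n
\end{gather*}
has a fixed point, and the sign conditions force all $F_n$ to vanish there. We take the corresponding $v'=v^t$. It differs from $v_*$ by at most $\varrho/4+\tau\le\varrho/2$. We verify $(i)$ with $\sigma=\exp(-K^{3/2})$.

\emph{Heavy sites.} Let $u$, $\tilde u$ be the two eigenvectors from Lemma~\ref{lem:twolevels}, with eigenvalues $E$, $\tilde E$, and let $p=\varphi_n(n)^2\ge a-2\delta$. Since $F_n=0$ and $u\perp\tilde u$, after a choice of signs
\begin{gather*}
u=(\varphi_n+\varphi_{n'})/\sqrt2+o(1),\qquad\tilde u=(\varphi_n-\varphi_{n'})/\sqrt2+o(1).
\end{gather*}
The vector $\psi=u(n)\tilde u-\tilde u(n)u$ satisfies $\psi(n)=0$ and $|\psi(n')|=p+o(1)$. Green's formula gives $|\psi(n+1)|\le|E-\tilde E|$, and we also have $\|(H^t_\Lambda-E)\psi\|\le|E-\tilde E|$. Solving the recurrence from $n$ to $n'$ yields
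\begin{gather*}
|E-\tilde E|\ge e^{-CK}>4\sigma.
\end{gather*}
On the whole line, $\|(H_{v'}-E)u\|\le2e^{-K^2}=o(\sigma)$. Therefore $\mu_{v',n}([E-\sigma,E+\sigma])\ge p/2-o(1)$, and the same holds for $\tilde E$. An interval of radius $\sigma$ centered in $I$ misses one of these two intervals, and all three lie in $I_2$. By Lemma~\ref{lem:apriori} its mass is at most
\begin{gather*}
a+\delta-p/2+o(1)\le a/2+2\delta+o(1)<a-2\delta.
\end{gather*}
The same argument applies at $n'$.

\emph{Other sites.} Suppose that $n\equiv j\pmod R$, $E\in I$ and $\mu_{v',n}([E-\sigma,E+\sigma])\ge a-3\delta/2$. We show that $n$ is heavy. Let $u$ be the normalized spectral projection of $e_n$ for this interval. Then $u(n)^2\ge a-3\delta/2$ and $\|(H_{v'}-E)u\|\le\sigma$.

By~\eqref{eq:damping}, $H^0_{[n-L,n+L]}$ has an eigenvalue within $s/4$ of $E$. Its eigenvector has square at least $1/K$ at some site. The windows of radius $L$ around $n\pm(3L+1)$ do not contain the label of this site. By Lemma~\ref{lem:random}$(i)$ they have no eigenvalue within $s/4$ of $E$, so $|u(n\pm(3L+1))|\le2\theta$. It follows that $\|(H^0_{W_n}-E)(u|_{W_n})\|=o(s)$. Thus the spectral measure of $H^0_{W_n}$ and $e_n$ gives mass at least $a-3\delta/2-o(1)$ to $[E-s/4,E+s/4]$.

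Suppose this interval contained two eigenvalues of $H^0_{W_n}$. By interlacing, one of the two windows forming $W_n\setminus\{n\}$ would have an eigenvalue in it. Lemma~\ref{lem:random}$(i)$ would then bound the mass of the interval by $K\cdot K^{-2}$, a contradiction. So there is only one eigenvalue, and $n$ is heavy.
\end{proof}

\section{Sampling functions}\label{sec:functions}

\subsection{Isolated defects}

\begin{Definition}
An \emph{$\eps$-background} is a good, compact, shift invariant set $\cK\subset\cA(\eps)$ such that $\Sigma(\cK)=\overline{\bigcup_{V\in\cK}\spec H_V}$ contains no interval of length $\eps$. A \emph{family of defects} of $\cK$ is a compact set $\cD\subset\cA(\eps)$ for which there is $J$ such that every $V\in\cD$ agrees with an element of $\cK$ on $(-\infty,-J]$, and with a possibly different one on $[J,\infty)$.
\end{Definition}

\begin{Proposition}\label{prop:repair}
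Let $7\eps\le\eps_0$, let $\cK$ be an $\eps$-background and $\cD$ a family of defects. Then there are $T$ and sequences $P_V$, supported in $[-T,T]$ and continuous in $V\in\cD$, such that $\|P_V\|_\infty\le6\eps$ and the sets
\begin{gather}\label{eq:families}
\{V+P_V\colon V\in\cD\},\qquad\{V'+cP_V\colon V'\in\cK,\ V\in\cD,\ 0\le c\le1\}
\end{gather}
are good.
\end{Proposition}

\begin{proof}
Adding a constant to a potential only translates its spectral measures. By stability there are therefore $\gamma>0$ and $N$ with the following property. Let $P$ range over the sequences with
\begin{gather}\label{eq:slow}
\|P\|_\infty\le6\eps,\qquad|P(x+1)-P(x)|\le\gamma.
\end{gather}
Then the set of all $V'+P$ with $V'\in\cK$ is good, and the set of all $V+P$ with $V\in\cD$ is good at the sites $|n|\ge J+N$. All our corrections will satisfy~\eqref{eq:slow}. So only the first set in~\eqref{eq:families} and finitely many sites $n$ remain.

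At these sites $\cD$ itself is good for the energies with $\dist(E,\Sigma_f)\ge2\eps$, since there is no spectrum near them. For any other energy $E_0$ choose $w\in[-6\eps,-5\eps]$ with $E_0-w\notin\Sigma(\cK)$. Choose closed intervals $I\subsetneq I_1\subsetneq I_2$ centered at $E_0$ such that $|I_2|\le\min(r,\eps)$ and $I_2-w$ misses $\Sigma(\cK)$. Finitely many such $I$ cover the remaining energies.

We start with $P_V=0$ and treat the pairs $(n,I)$ one at a time. Suppose that $P_V$, supported in $(-T,T)$, works for the earlier pairs. By stability we may enlarge $T\ge J$ so that changes outside $[-T,T]$ do not affect what has been achieved. The next pair is treated in three steps.

\emph{Step 1: barriers.} Outside $[-T,T]$ let the correction decrease slowly to $w$ and stay equal to $w$ for $|x|\ge T'$. Denote the resulting operator by $\widehat H_V$. On each of the half-lines $\pm x\ge T'$ it agrees with some $H_{V'+w}$, $V'\in\cK$, and the spectra of these operators stay at a fixed distance from $I_2$. Hence the spectrum of $\widehat H_V$ in $I_2$ is discrete. By the Combes--Thomas estimate~\cite{CT}, the corresponding eigenvectors decay exponentially, uniformly in $V$, so they form a norm compact set. Since eigenvalues are simple, those in $I_2$ are uniformly separated.

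Let $\cD_1$ be the set of $V$ for which $\widehat H_V$ has an eigenvalue $\lambda\in I_1$ whose eigenvector satisfies $\varphi(n)\ge\sqrt{a-2\delta}$. By Lemma~\ref{lem:apriori} this eigenpair is unique. By compactness, $\cD_1$ is closed and $\lambda$, $\varphi$ are continuous on it. The reduced resolvent
\begin{gather*}
G=(\lambda-\widehat H_V)^{-1}(1-\langle\cdot,\varphi\rangle\varphi)
\end{gather*}
is uniformly bounded and strongly continuous on $\cD_1$.

On $\cD_0=\overline{\cD\setminus\cD_1}$, all atoms in $I$ of the spectral measure of $\widehat H_V$ and $e_n$ are smaller than $b$. Indeed, by weak continuity and uniform separation, an atom of size at least $b$ at some $V$ would put a neighborhood of $V$ into $\cD_1$. By Lemma~\ref{lem:local}, this property of $\cD_0$ survives all changes of the potential far enough from $n$.

\emph{Step 2: a bump in the barrier.} Let $V'\in\cK$, $E\in I_2$ and $G_\infty=(E-H_{V'+w})^{-1}$. The spectrum of $H_{V'}$ comes within $3\eps$ of $E_0$, so the spectrum of $H_{V'+w}$ meets $[E-10\eps,E-\eps]$. Thus $\sup\spec G_\infty\ge1/(10\eps)$.

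Take a finitely supported $\chi\colon\bbZ\to[0,1]$ with increments at most $\gamma/(11\eps)$ that equals $1$ on a long interval. Let $Q$ be multiplication by $\chi(\cdot-D)^{1/2}$, where $D\in\bbN$. The set $\cK\times I_2$ is compact and $\cK$ is shift invariant. So if the interval is long enough, the largest eigenvalue $1/h_\infty$ of $QG_\infty Q$ is at least $2/(21\eps)$ for all $V'$, $E$ and $D$.

If $y_\infty$ is a corresponding eigenvector, then $\psi_\infty=G_\infty Qy_\infty$ satisfies $h_\infty Q\psi_\infty=y_\infty$ and
\begin{gather*}
(H_{V'+w}+h_\infty Q^2)\psi_\infty=E\psi_\infty.
\end{gather*}
This is the Birman--Schwinger principle. It shows that the eigenvalue $1/h_\infty$ is simple.

Let $u_\pm$ be nonzero solutions of $H_{V'+w}u=Eu$ that decay at $\pm\infty$. They are linearly independent. The vector $\psi_\infty$ is a nonzero multiple of $u_-$ to the left of the bump and of $u_+$ to the right of it. By Green's formula, $\langle Qu_+,y_\infty\rangle=h_\infty\langle Q^2u_+,\psi_\infty\rangle$ is a nonzero multiple of the Wronskian of $u_+$ and $u_-$. By compactness there is $c_0>0$, independent of $V'$, $E$ and $D$, such that the gap below $1/h_\infty$ is at least $c_0$ and
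\begin{gather}\label{eq:overlap}
|\langle Qu_+,y_\infty\rangle|\ge c_0\|Qu_+\|,\qquad c_0\le\|\psi_\infty\|\le1/c_0.
\end{gather}

\emph{Step 3: resonance.} Let $V\in\cD_1$. Apply Step~2 with $E=\lambda$ and with $V'\in\cK$ equal to $V$ on $[J,\infty)$. Here $o(1)$ refers to $D\to\infty$, uniformly in $V$. By exponential decay, $(\lambda-\widehat H_V)G_\infty Q=Q+o(1)$ and $QG_\infty\varphi=o(1)$. Hence $GQ=G_\infty Q+o(1)$ in norm.

So the top eigenvalue of $QGQ$ is simple, its eigenvector is $y_0=y_\infty+o(1)$, and $\psi_0=GQy_0=\psi_\infty+o(1)$. In particular $\psi_0(n)=o(1)$. Note that $\psi_0\perp\varphi$. Put
\begin{gather*}
\eta=|\langle Q\varphi,y_0\rangle|\,/\,\|\psi_0\|.
\end{gather*}
This is continuous in $V$. On the bump, $\varphi$ is a nonzero multiple of $u_+$. So by~\eqref{eq:overlap}, $\eta$ is positive and comparable to $\|Q\varphi\|=o(1)$. Consequently
\begin{gather*}
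(\lambda+\eta-\widehat H_V)^{-1}=\eta^{-1}\langle\cdot,\varphi\rangle\varphi+G+O(\eta),\qquad Q(\lambda+\eta-\widehat H_V)^{-1}Q=QGQ+O(\eta).
\end{gather*}
Let $1/h(V)$ be the top eigenvalue of the last operator and $y=y_0+o(1)$ its eigenvector. For large $D$, the function $h$ is continuous with values in $(0,11\eps]$. The vector
\begin{gather*}
(\lambda+\eta-\widehat H_V)^{-1}Qy=\pm\|\psi_0\|\varphi+\psi_0+o(1)
\end{gather*}
lies in the kernel of $\widehat H_V+h(V)Q^2-\lambda-\eta$. So the spectral measure of $\widehat H_V+h(V)Q^2$ and $e_n$ has an atom of size $\varphi(n)^2/2+o(1)$ in $I_2$. Since $I_2$ has mass at most $a+\delta$, all its atoms are at most $a/2+2\delta+o(1)<b$.

Fix $D$ large, and extend $h$ to a continuous function $\cD\to[0,11\eps]$ by Tietze's theorem. The atoms in $I$ are now smaller than $b$ on $\cD_1$ and, by Step~1, on $\cD_0$. By Lemma~\ref{lem:local}$(i)$, the new family is good on $(\{n\},I)$. Finally, we let the correction return slowly from $w$ to $0$ on both sides, so far away that goodness is preserved. It is again finitely supported and satisfies~\eqref{eq:slow}.
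\end{proof}

\subsection{Removing the discontinuities}

Recall~\eqref{eq:standing}, and let $\alpha_1,\dots,\alpha_d$ be the torus coordinates of $\alpha$. Let $\bbK_i$ be the Cantor set obtained by cutting $\bbT$ at the points $k\alpha_i$, $k\in\bbZ$, that is, by replacing each of them by a left and a right copy. For $0\le j\le d$ put
\begin{gather*}
X_j=\bbK_1\times\dots\times\bbK_j\times\bbT^{d-j}\times\Gamma.
\end{gather*}
The translation lifts to a homeomorphism $S$ of $X_j$, with factor map $\pi\colon X_j\to\Omega$. The one-point fibers of $\pi$ are dense in $X_j$ and lie over a set of full Haar measure. Hence $S$ is minimal and uniquely ergodic.

For $g\in C(X_j)$ let $\cK_g$ be the set of potentials $n\mapsto g(S^nx)$, $x\in X_j$. We call $g$ good if $\cK_g$ is good. By stability this is an open condition.

\begin{Lemma}\label{lem:cantor}
The function $f\circ\pi$ is a limit of good functions in $C(X_d)$.
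\end{Lemma}

\begin{proof}
Let $\eps$ be small. Choose $\eps_1\le\eps/2$ such that $\Sigma_f+[-\eps_1,\eps_1]$ contains no interval of length $\eps$. By Proposition~\ref{prop:sequence} there is a good $v\in\cA(\eps_1)$, and by stability its orbit closure $\cK$ is an $\eps$-background. Let $\cD$ consist of all $V\in\cA(\eps)$ that agree with an element of $\cK$ on $n<0$ and with an element of $\cK$ on $n\ge0$. Let $T$ and $P_V$ be given by Proposition~\ref{prop:repair}, and let $N$ be the distance in the stability of the sets~\eqref{eq:families}.

Take a nonempty clopen set $B\subset X_d$ whose return times exceed $4(T+N)$. Partition it into finitely many clopen sets $B_i$ with constant return time $h_i$. If the $B_i$ are small enough, there are translates $v_i$ of $v$ with $\|v_i-V_{f,\pi(x)}\|_\infty\le\eps$ for all $x\in B_i$. Put $g_0(S^nx)=v_i(n)$ for $x\in B_i$ and $0\le n<h_i$.

If $x\in B_i$ and its previous visit to $B$ was in $B_k$, define $V^x\in\cD$ by $V^x(n)=v_i(n)$ for $n\ge0$ and $V^x(n)=v_k(h_k+n)$ for $n<0$. Let
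\begin{gather*}
g(S^nx)=g_0(S^nx)+P_{V^x}(n),\qquad x\in B,\quad|n|\le T,
\end{gather*}
and let $g=g_0$ elsewhere. Then $g$ is locally constant and $\|g-f\circ\pi\|_\infty\le7\eps$. On each interval of radius $N$, a potential in $\cK_g$ agrees with a translate of an element of $\cK$ or of some $V^x+P_{V^x}$. So $g$ is good.
\end{proof}

\begin{Lemma}\label{lem:glue}
Let $1\le j\le d$. If $f\circ\pi$ is a limit of good functions in $C(X_j)$, then the same is true in $C(X_{j-1})$.
\end{Lemma}

\begin{proof}
Write $X_j=\bbK_j\times Z$ and $X_{j-1}=\bbT\times Z$. Let $\eps$ be small and take a good $g\in C(X_j)$ with $\|g-f\circ\pi\|_\infty<\eps$. By Theorem~\ref{thm:ABD} we may assume that $\Sigma(\cK_g)$ contains no interval of length $\eps$. These conditions are open. By the Stone--Weierstrass theorem we may therefore also assume that, for some $J$, the function $g$ takes the same values over the two copies of $k\alpha_j$ whenever $|k|\ge J$. Then $g$ defines a continuous function on $X_{j-1}$ away from the cuts $\{k\alpha_j\}\times Z$, $|k|<J$.

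Let $0^\pm$ be the two copies of $0$, and put
\begin{gather*}
V^\pm_z(n)=g(S^n(0^\pm,z)),\qquad V_{t,z}=(1-t)V^-_z+tV^+_z,\qquad z\in Z,\quad0\le t\le1.
\end{gather*}
The potentials $V^\pm_z$ agree for $|n|\ge J$ and are within $\eps$ of the same $V_{f,\omega}$. So the $V_{t,z}$ form a family of defects of the $\eps$-background $\cK_g$. Let $T\ge J$ and $P_{t,z}=P_{V_{t,z}}$ be given by Proposition~\ref{prop:repair}, and let $N$, $\sigma'$ be the constants in the stability of the sets~\eqref{eq:families}.

Choose $\rho>0$ so small that the arcs $[-2\rho,2\rho]+n\alpha_j$, $|n|\le T+2N$, are disjoint, and that
\begin{gather*}
\epsilon_n(\vartheta,z)=g(S^n(\vartheta,z))-V_z^{\sgn\vartheta}(n)
\end{gather*}
is at most $\sigma'$ in absolute value for these $n$ and $0<|\vartheta|\le2\rho$. With $\epsilon_n(0,z)=0$, the function $\epsilon_n$ is continuous on $[-2\rho,2\rho]\times Z$. Take continuous $t,c\colon[-2\rho,2\rho]\to[0,1]$ such that $t=0$ for $\vartheta\le-\rho$, $t=1$ for $\vartheta\ge\rho$, $c=1$ on $[-\rho,\rho]$ and $c(\pm2\rho)=0$. Define
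\begin{gather}\label{eq:glue}
g'(S^n(\vartheta,z))=V_{t(\vartheta),z}(n)+c(\vartheta)P_{t(\vartheta),z}(n)+\epsilon_n(\vartheta,z),\qquad|\vartheta|\le2\rho,\quad|n|\le T,
\end{gather}
and $g'=g$ elsewhere. The two definitions agree at $\vartheta=\pm2\rho$, so $g'\in C(X_{j-1})$. Moreover, $\|g'-f\circ\pi\|_\infty\le9\eps$.

Formula~\eqref{eq:glue} remains true for $T<|n|\le T+2N$. For every $\vartheta$ we have $c(\vartheta)=1$ or $V_{t(\vartheta),z}\in\cK_g$. Hence, on each interval of radius $N$, a potential in $\cK_{g'}$ is within $\sigma'$ of a translate of an element of one of the sets~\eqref{eq:families}. So $g'$ is good.
\end{proof}

\subsection{Absence of eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
We have reduced the theorem to the case~\eqref{eq:standing}. By Lemma~\ref{lem:cantor} and $d$ applications of Lemma~\ref{lem:glue}, $f$ is a limit of good functions $g$ on $X_0=\Omega$. Each of them satisfies $A(g)<b=a-a^2/100$.
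\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use a Baire category argument in the spirit of~\cite{S}. By Lemma~\ref{lem:local}, the set $\{f\colon A(f)<\eta\}$ is open for every $\eta>0$. The sequence defined by $a_0=1$ and $a_{k+1}=a_k-a_k^2/100$ tends to $0$. Since $A\le1$ everywhere, Theorem~\ref{thm:step} shows by induction that each set $\{f\colon A(f)<a_k\}$, $k\ge1$, is dense. Their intersection $\{f\colon A(f)=0\}$ is therefore a dense $G_\delta$ set.

An eigenvector of $H_{f,\omega}$ is nonzero at some site $n$, and then $\mu_{V_{f,\omega+n\alpha},0}$ has an atom. Conversely, every atom is an eigenvalue. Thus $A(f)=0$ if and only if no $H_{f,\omega}$ has an eigenvalue.
\end{proof}

\end{document}
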